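\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Db}{\mathbf{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\Cech}{\check{\mathrm{C}}}
\newcommand{\ocat}{\omega\mbox{-}\mathrm{Cat}}
\newcommand{\ncat}{n\mbox{-}\mathrm{Cat}}
\newcommand{\dt}[1]{\mathbin{\vec{\times}_{#1}}}
\newcommand{\uvar}{\_}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
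\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\coend}{coend}

\title{Giraud's Theorem for $(\infty,n)$-Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Giraud theorem in every categorical dimension $n\leq\omega$. Consider a presentable category enriched in $(\infty,n)$-categories for the Gray tensor product. We show that it is a localization of a presheaf category by a functor preserving directed pullbacks if and only if its colimits and quotients are universal, its coproducts are disjoint, and its congruences are effective. The congruences are the accompanied Segal objects of Loubaton, who asked for such a theorem. For $n=1$, this gives Giraud axioms for the $(\infty,2)$-toposes of Abell\'an and Martini.

For the cartesian enrichment and $n<\omega$, we also characterize by exactness axioms the $(\infty,n+1)$-categories of hypersheaves of $(\infty,n)$-categories on an $(\infty,n+1)$-site. This is an analogue, in all finite dimensions, of Street's theorem on $2$-toposes.
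\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A category of sheaves of sets can be recognized without exhibiting a site. By Giraud's theorem, a presentable category is of this form exactly when its colimits are universal, its coproducts are disjoint and its equivalence relations are effective.

\vspace{0.4cm}

To\"en--Vezzosi, Rezk and Lurie extended this to homotopy types (\cite{TV}, \cite{Rezk}, \cite[theorem 6.1.0.6]{HTT}). The same three axioms, with internal groupoids in place of equivalence relations, single out the accessible left exact localizations of presheaf $\infty$-categories.

\vspace{0.4cm}

For $(\infty,n)$-categories, a candidate for the third axiom was found by Loubaton \cite{Lou25}. Pullbacks are replaced by \emph{directed pullbacks} $X\dt{Z}Y$, whose objects consist of an object of $X$, an object of $Y$ and an arrow between their images in $Z$. A functor $U\to X$ then has a \emph{\v{C}ech nerve}, a Segal object with $U\dt{X}U$ in degree $1$. Conversely, a Segal object $D$ has a \emph{realization} $\coend_\Delta D_m\otimes[m]$, where $\otimes$ is the Gray tensor product. Loubaton shows that these constructions identify essentially surjective functors with \emph{accompanied} Segal objects, those whose vertical cells all have companions. His stated motivation is to obtain a Giraud theorem for $(\infty,n)$-toposes having this effectivity among its axioms. We prove such a theorem for every $n$.

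\vspace{0.4cm}

\v{C}ech nerves and realizations are a limit and a colimit weighted for the Gray tensor product. They therefore make sense in Gray-enriched categories, which Gepner and Heine call \emph{oriented} categories \cite{GH25}. We speak of an \emph{oriented $(\infty,n+1)$-category} when the hom-objects are $(\infty,n)$-categories. An \emph{oriented $(\infty,n+1)$-topos} is an accessible localization of the presheaves of $(\infty,n)$-categories on a small oriented category, such that the reflector preserves directed pullbacks. An \emph{$n$-congruence} is an accompanied Segal object whose horizontal cells are invertible above dimension $n$. It is \emph{effective} if it is the \v{C}ech nerve of its realization.

\begin{itheorem}[\ref{theo:giraud}]
Let $1\leq n\leq\omega$. A presentable oriented $(\infty,n+1)$-category is an oriented $(\infty,n+1)$-topos if and only if it satisfies the following axioms.
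\begin{enumerate}
\item[\upshape(G1)] Colimits and quotients are universal: directed pullbacks commute with colimits in each variable, and with realizations of accompanied Segal objects.
\item[\upshape(G2)] Coproducts are disjoint.
\item[\upshape(G3)] Every $n$-congruence is effective.
\end{enumerate}
\end{itheorem}

No truncation or hypercompleteness hypothesis is made. When $n=\omega$, axiom (G3) asks that all accompanied Segal objects be effective, as they are in Loubaton's theorem. When $n=1$, the Gray and cartesian enrichments agree, and the theorem characterizes the $(\infty,2)$-toposes of \cite{AM}.

The outline of the proof is the classical one. We present the category as a localization of presheaves, show that the reflector preserves directed pullbacks over a generator, and pass to an arbitrary base by resolving it with a \v{C}ech nerve. Three difficulties are new. First, presheaves are not generated under colimits by representables: Gray cylinders are also needed, and the pullback of a cylinder is not a cylinder. We handle this by computing the \v{C}ech nerve of a cylinder and, up to a retract, that of a directed pullback. Second, for finite $n$, we must show that the reflector preserves $n$-congruences before knowing that it preserves the limits which define them. Third, the passage to an arbitrary base requires a bar resolution of directed pullbacks.

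\vspace{0.4cm}

Our second result concerns $(\infty,n+1)$-categories in the usual sense, that is, enriched for the cartesian product. For $n\geq2$ they have no directed pullbacks, and the \v{C}ech nerve has to be replaced by a kernel which records cells of all dimensions (definition \ref{defi:cartesian congruence}).

\begin{itheorem}[\ref{theo:street}]
Let $1\leq n<\omega$. A presentable $(\infty,n+1)$-category is equivalent to the hypersheaves of $(\infty,n)$-categories on a small $(\infty,n+1)$-site if and only if its coproducts are disjoint and universal, its covers are stable under pullback, its cartesian congruences are effective, and every morphism which is a cover in all dimensions is an equivalence.
\end{itheorem}

The last condition is a form of hypercompleteness. We do not characterize the non-hypercomplete left exact localizations for the cartesian enrichment.

\subsubsection*{Relation to other work}
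\addcontentsline{toc}{subsection}{Relation to other work}

The first Giraud theorem involving non-invertible cells is Street's, for strict $2$-categories \cite{Street}. Garner and Lack give a general theory of exactness for enriched $1$-categories \cite{GL}. Our cartesian congruences follow the pattern of the kernel--quotient systems of Bourke and Garner \cite{BG}.

The closest result is due to Abell\'an and Martini \cite{AM}. They treat the case $n=1$, and characterize the same localizations by descent for fibrations and by the existence of classifiers. We take from them the idea of measuring exactness with directed pullbacks. They report that a characterization of $(\infty,2)$-toposes by effective congruences is expected from work of Loubaton, but we know of no written proof. For higher $n$, a class of oriented toposes is anticipated by Gei{\ss} \cite{Geiss}.

The proof of the first theorem rests on two results of Loubaton: the effectivity theorem \cite{Lou25} and the exponentiability of cartesian fibrations \cite{Lou24}. The use of \v{C}ech nerves to change the base is modelled on \cite[section 6.1.5]{HTT}. The induction in the proof of the second theorem is analogous to the induction on truncation levels in \cite[section 6.4]{HTT}.

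\subsubsection*{Organization of the article}
\addcontentsline{toc}{subsection}{Organization of the article}

Section \ref{section:recalls} collects the results that we quote and defines congruences. Section \ref{section:directed} contains the computations of directed pullbacks. Section \ref{section:giraud} proves the first theorem. Section \ref{section:cartesian} proves the second one, and does not use sections \ref{section:directed} and \ref{section:giraud}.

\section*{Conventions}
\addcontentsline{toc}{section}{Conventions}

\begin{enumerate}
\item[$*$] From now on we omit the prefix $\infty$. We write $\ocat$ for the category of $\omega$-categories of \cite{Lou25}, $\Db_k$ for the $k$-globe, $i_k:\partial\Db_k\to\Db_k$ for its boundary inclusion, and $[K,1]$ for the suspension of $K$. The globes are compact and generate $\ocat$ under colimits. We set $\omega\pm1:=\omega$.
\item[$*$] The inclusion $\ncat\to\ocat$ preserves limits and colimits. Its \emph{left} adjoint is denoted by $\tau_n$ (it is $\tau^i_n$ in \cite{Lou25}). The unit $A\to\tau_nA$ is essentially surjective, and for $n>0$ it is the unit of $\tau_{n-1}$ on hom-objects. In particular, it is essentially surjective on $k$-cells for $k\leq n$.
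\item[$*$] A \emph{surjection} is a functor which is essentially surjective on objects. Surjections and fully faithful functors form a factorization system, surjections are stable under pullback, and fully faithful functors are monomorphisms \cite[section 1.2]{Lou25}.
\item[$*$] Limits and colimits in an enriched category are those of the underlying category. Given a functor $L$, an \emph{$L$-equivalence} is a morphism inverted by $L$.
\end{enumerate}

\section{Recalls and preliminaries}
\label{section:recalls}

\subsection{Gray operations}

The Gray tensor product $\otimes$ is a biclosed monoidal structure on $\ocat$ with unit $[0]$. We write $A\mapsto A^K$ for the right adjoint of $\uvar\otimes K$.

\begin{prop}
\label{prop:gray}
\leavevmode
\begin{enumerate}
\item The $\tau_n$-equivalences are stable under $K\otimes\uvar$ and $\uvar\otimes K$. The induced monoidal structure on $1$-categories is the cartesian one.
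\item The suspension $[K,1]$ is naturally the pushout of $\partial[1]\leftarrow K\otimes\partial[1]\to K\otimes[1]$.
\item The product $[J,1]\otimes[K,1]$ is naturally the colimit of
$$[J,1]\vee[K,1]\leftarrow[J\otimes\{1\}\otimes K,1]\to[J\otimes[1]\otimes K,1]\leftarrow[J\otimes\{0\}\otimes K,1]\to[K,1]\vee[J,1].$$
\item The $\omega$-category $\Db_k\otimes[1]$ is the strict Gray tensor product of $\Db_k$ and $[1]$.
\end{enumerate}
\end{prop}

\begin{proof}
See \cite[theorem A and section 3.2]{Campion} for the first assertion and \cite[section 1.4]{Lou25} for the others.
\end{proof}

\begin{remark}
\label{rem:retract of globes}
The top-dimensional cell of the strict $\omega$-category $\Db_k\otimes[1]$ is a section of the quotient map $\Db_k\otimes[1]\to\Db_{k+1}$. The arrow $\partial[1]\to\Db_{k+1}$ is therefore a retract of $\Db_k\otimes\partial[1]\to\Db_k\otimes[1]$. By induction, $\Db_k$ is a retract of $[1]^{\otimes k}$.
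\end{remark}

\begin{definition}
The \emph{directed pullback} of $X\to Z\leftarrow Y$ is
$$X\dt{Z}Y:=X\times_ZZ^{[1]}\times_ZY.$$
\end{definition}

The fibers of $X\dt{Z}Y\to X\times Y$ are hom-objects of $Z$. If $Z\to Z'$ is fully faithful, then $X\dt{Z}Y\simeq X\dt{Z'}Y$, since every $K\otimes\partial[1]\to K\otimes[1]$ is a surjection.

\begin{theorem}[Loubaton]
\label{theo:exponentiable}
The functor $\uvar\dt{Z}\uvar:\ocat_{/Z}\times\ocat_{/Z}\to\ocat$ preserves colimits in each variable.
\end{theorem}

\begin{proof}
The projections $X\dt{Z}Z\to Z$ and $Z\dt{Z}Y\to Z$ are respectively a left and a right cartesian fibration. Pullback along such a fibration preserves colimits by \cite[section 3.2]{Lou24}. See also \cite{GH26}.
\end{proof}

\begin{lemma}
\label{lemma:truncation}
If $Z$ is an $n$-category, then $X\dt{Z}Y\to\tau_nX\dt{Z}\tau_nY$ is a $\tau_n$-equivalence.
\end{lemma}

\begin{proof}
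The units of $\tau_n$ are generated under colimits and composition by identities and the maps $\Db_{k+1}\to\Db_k$ for $k\geq n$. By theorem \ref{theo:exponentiable}, it suffices to show that any pullback $F'\to F$ of $\Db_{k+1}\to\Db_k$ is a $\tau_k$-equivalence. For $k=0$ this is the projection $F\times[1]\to F$. For $k>0$, the functor $F'\to F$ is surjective, and on each hom-object it is an equivalence or a pullback of $\Db_k\to\Db_{k-1}$. We conclude by induction on $k$.
\end{proof}

\begin{lemma}
\label{lemma:units ff}
If $A$ is an $n$-category with $1\leq n<\omega$, then $A^{\Db_{n-1}}\to A^{\Db_n}$ is fully faithful.
\end{lemma}

\begin{proof}
For $n=1$ this is the inclusion of the equivalences in an arrow category. Let $n>1$, and let $u,v:[K,1]\to A$ have endpoints $(a,b)$ and $(a',b')$. By proposition \ref{prop:gray}(3), the hom-object from $u$ to $v$ in $A^{[K,1]}$ is, naturally in $K$, a directed pullback of $\hom_A(b,b')$ and $\hom_A(a,a')$ over $\hom_A(a,b')^K$. By induction, restriction along $\Db_{n-1}\to\Db_{n-2}$ changes the base by a fully faithful functor. It thus induces an equivalence on directed pullbacks.
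\end{proof}

\subsection{Oriented categories}
\label{subsection:oriented}

\begin{definition}
A \emph{presentable oriented category} is a presentable category $\E$ with a right action of $(\ocat,\otimes)$ preserving colimits in each variable. Its \emph{cotensors} $Y^K$ and hom-objects $\E(X,Y)$ are defined by
$$\Map(X,Y^K)\simeq\Map(X\otimes K,Y)\simeq\Map(K,\E(X,Y)).$$
Directed pullbacks in $\E$ are defined by the same formula as in $\ocat$. We say that $\E$ is an \emph{oriented $(n+1)$-category} if all the $\E(X,Y)$ are $n$-categories. Equivalently, $Y^{\Db_k}\to Y^{\Db_{k+1}}$ is an equivalence for all $Y$ and all $k\geq n$.

A \emph{localization} of $\E$ is an accessible reflective full subcategory closed under cotensors. It is a presentable oriented category, and its reflector $L$ preserves tensors. We say that $L$ \emph{preserves} $X\dt{Z}Y$ if $X\dt{Z}Y\to LX\dt{LZ}LY$ is an $L$-equivalence.
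\end{definition}

Let $C$ be a small category enriched in $(\ocat,\otimes)$. We use the following facts on enriched presheaves (\cite{Hinich}, \cite{Heine}, \cite{RZ}). The presheaves on $C$ form a presentable oriented category $\Ps(C)$. The evaluation $X\mapsto X(c)$ is the hom-object out of the representable presheaf $c$. Evaluations are jointly conservative, and preserve limits, colimits, tensors and cotensors. In particular, the objects $c\otimes\Db_k$ generate $\Ps(C)$ under colimits. Finally, an enriched functor $C\to\E$ extends to a functor $\Ps(C)\to\E$ preserving colimits and tensors, whose right adjoint is the restricted Yoneda embedding.

A morphism of presheaves is \emph{surjective}, or \emph{fully faithful}, if it is so pointwise. We write $\Ps_n(C)$ for the presheaves with values in $n$-categories. These are the objects which are local for the maps $c\otimes\Db_{k+1}\to c\otimes\Db_k$ with $k\geq n$. By proposition \ref{prop:gray}(1), $\Ps_n(C)$ is a localization of $\Ps(C)$ whose reflector is pointwise $\tau_n$, and it is an oriented $(n+1)$-category.

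\begin{prop}
\label{prop:presentation}
A presentable oriented category $\E$ is a localization of $\Ps(C)$ for a small full subcategory $C\subset\E$ which contains the initial object and generates $\E$ under colimits. If $\E$ is an oriented $(n+1)$-category, then $\E\subset\Ps_n(C)$.
\end{prop}

\begin{proof}
Choose a regular cardinal $\kappa$ such that $\E$ is $\kappa$-compactly generated and every $(\uvar)^{\Db_k}$ preserves $\kappa$-filtered colimits. Let $C$ consist of the $\kappa$-compact objects, and let $L:\Ps(C)\rightleftarrows\E:R$ be the induced adjunction. The objects $c\otimes\Db_k$ of $\E$ are $\kappa$-compact, so $R$ preserves $\kappa$-filtered colimits. The counit is an equivalence on $C$, hence everywhere. As $L$ preserves tensors, $R$ preserves cotensors. The last assertion holds by definition.
\end{proof}

\subsection{Accompanied objects and congruences}

Let $\E$ be a presentable oriented category.

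\begin{construction}
The \emph{\v{C}ech nerve} of $U\to X$ is the Segal object
$$\Cech_m(U\to X):=X^{[m]}\times_{X^{m+1}}U^{m+1}.$$
The functor $\Cech$ has a left adjoint, which sends a simplicial object $D$ to $D_0\to|D|$. Here $|D|:=\coend_\Delta D_m\otimes[m]$ is the \emph{realization} of $D$. We set $\Sq(X):=\Cech(\mathrm{id}_X)=X^{[\bullet]}$, so that morphisms $D\to\Sq(Z)$ correspond to morphisms $|D|\to Z$.

Given $|D|\to Z\leftarrow|D'|$, we set
$$D\dt{Z}D':=D\times_{\Sq(Z)}\Sq(Z^{[1]})\times_{\Sq(Z)}D'.$$
This simplicial object maps to $\Sq(|D|\dt{Z}|D'|)$, which yields a comparison morphism
\begin{equation}
\label{eq:comparison}
|D\dt{Z}D'|\to|D|\dt{Z}|D'|.
\end{equation}
Since $\Cech$ preserves limits, a diagram $U\to X\to Z\leftarrow Y\leftarrow U'$ gives an equivalence
\begin{equation}
\label{eq:cech of pullback}
\Cech(U\to X)\dt{Z}\Cech(U'\to Y)\simeq\Cech(U\dt{Z}U'\to X\dt{Z}Y).
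\end{equation}
\end{construction}

\begin{definition}
A Segal object $D$ is \emph{accompanied} if there exists a morphism $\Sq(D_0)\to D$ which is the identity in degree $0$. It is \emph{effective} if $D\to\Cech(D_0\to|D|)$ is an equivalence.
\end{definition}

Every \v{C}ech nerve is accompanied. Loubaton's theorem is the converse in $\ocat$.

\begin{theorem}[Loubaton]
\label{theo:effectivity}
In $\ocat$, and therefore in every $\Ps(C)$, realization and \v{C}ech nerve are inverse equivalences between accompanied Segal objects and surjections.
\end{theorem}

\begin{proof}
In $\ocat$, this is the main theorem of \cite[section 3.4]{Lou25}, where a Segal object is called accompanied if all the cells of $D_0$ have companions. The two definitions agree. Indeed, cells have companions in $\Sq(D_0)$ and morphisms preserve companions \cite[section 3.2]{Lou25}. Conversely, an accompanied object in Loubaton's sense is a \v{C}ech nerve. In $\Ps(C)$, the unit and the counit are computed pointwise.
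\end{proof}

\begin{remark}
By proposition \ref{prop:presentation}, it follows that a Segal object $D$ of $\E$ is accompanied if and only if every $\E(W,D)$ is accompanied in the sense of \cite{Lou25}.
\end{remark}

\begin{definition}
For $k\geq1$, the object of \emph{horizontal $k$-cells} of a Segal object $D$ is
$$D^{(k)}:=D_1^{\Db_{k-1}}\times_{(D_0\times D_0)^{\Db_{k-1}}}(D_0\times D_0).$$
For $1\leq n\leq\omega$, an \emph{$n$-congruence} is an accompanied Segal object such that $D^{(k)}\to D^{(k+1)}$ is an equivalence for every integer $k\geq n$.
\end{definition}

\begin{remark}
\label{rem:horizontal cells}
If $D=\Cech(U\to X)$, then $D^{(k)}\simeq U\times_XX^{\Db_k}\times_XU$ by proposition \ref{prop:gray}(2). By remark \ref{rem:retract of globes}, this is a retract of $D_1^{\Db_{k-1}}$, naturally in $U\to X$. For a surjection $U\to X$ of $\Ps(C)$, the \v{C}ech nerve is an $n$-congruence if and only if $X$ lies in $\Ps_n(C)$.
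\end{remark}

\section{Directed pullbacks of presheaves}
\label{section:directed}

In this section, $\Ps$ denotes a presheaf category $\Ps(C)$.

\subsection{Two retractions}

\begin{lemma}
\label{lemma:first retraction}
Let $A\to X\leftarrow U\leftarrow Y$ be morphisms of $\Ps$, and set $G:=A\dt{X}U$. Then $G\times_UY$ is a retract of $G\dt{U}Y$. If the reflector $L$ of a localization preserves $G\dt{U}U$ and $G\dt{U}Y$, then it preserves the pullback $G\times_UY$. The symmetric statement holds for $U\dt{X}A$.
\end{lemma}

\begin{proof}
Set $G':=G\dt{U}U$, viewed over $U$ through the second factor. Identities and composition in $\Sq(X)$ exhibit $G$ as a retract of $G'$ over $U$, and $G'\times_UY\simeq G\dt{U}Y$. The hypothesis implies that $L(G'\times_UY)\to LG'\times_{LU}LY$ is an equivalence. The same is then true of its retract $L(G\times_UY)\to LG\times_{LU}LY$.
\end{proof}

\begin{construction}
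\label{cons:N}
Given $U\to X\to Z\leftarrow Y\leftarrow U'$, we set
$$F:=X\dt{Z}Y,\qquad W:=U\dt{Z}U',\qquad N:=(U\dt{X}U)\dt{Z}U',\qquad N':=U\dt{Z}(U'\dt{Y}U').$$
Thus $N$ classifies an arrow of $X$ followed by an arrow of $Z$, and $N'$ classifies an arrow of $Z$ followed by an arrow of $Y$. Composition in $Z$ gives morphisms $N'\to W\leftarrow N$.
\end{construction}

\begin{lemma}
\label{lemma:second retraction}
The object $W\dt{F}W$ is a retract of $N'\dt{W}N$, naturally in the diagram.
\end{lemma}

\begin{proof}
The argument below applies in any presentable oriented category, and in particular in a category of diagrams in $\Ps$. This gives the naturality.

By proposition \ref{prop:gray}(3) with $J=K=[0]$, we have
\begin{equation}
\label{eq:lax square}
(Z^{[1]})^{[1]}\simeq Z^{[2]}\times_{Z^{[1]}}Z^{\Db_2}\times_{Z^{[1]}}Z^{[2]}.
\end{equation}
In words, an arrow of $F$ from $z_0$ to $z_1$ consists of an arrow $h$ of $X$, an arrow $h'$ of $Y$, and a $2$-cell of $Z$ between $h'z_0$ and $z_1h$. Set $W_2:=U\times_ZZ^{\Db_2}\times_ZU'$. Let $s,t:W_2\to W$ be the two boundary maps, with $s$ on the side of $h'z_0$. For objects $S,T$ over $W$, write
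$$\langle S,T\rangle:=S\times_{W,s}W_2\times_{t,W}T.$$
Then \eqref{eq:lax square} gives $W\dt{F}W\simeq\langle N',N\rangle$.

In the special case $X=U$ and $Y=U'$, this formula reads $W^{[1]}\simeq\langle W\dt{U'}U',\,U\dt{U}W\rangle$. The source and the target of $W^{[1]}$ are the projections to the two displayed copies of $W$. Pulling back along $N'\times N\to W\times W$, we get
$$N'\dt{W}N\simeq\langle N'\dt{U'}U',\ U\dt{U}N\rangle.$$
Composition in $Y$ and in $X$ defines $\rho':N'\dt{U'}U'\to N'$ and $\rho:U\dt{U}N\to N$. These are morphisms over $W$, by associativity in $\Sq(Z)$. Both have sections, given by identities. The morphism $\langle\rho',\rho\rangle:N'\dt{W}N\to\langle N',N\rangle$ is a pullback of $\rho'\times\rho$, so it has a section.
\end{proof}

\subsection{The \v{C}ech nerve of a cylinder}

\begin{lemma}
\label{lemma:cylinder}
Let $A$ be an object of $\Ps$ and $K$ an $\omega$-category. The morphism $A\sqcup A\to A\otimes[K,1]$ is surjective, and its \v{C}ech nerve is given in degree $1$ by
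$$A^{[1]}\ \sqcup\ \big(A\dt{A}(A\otimes K)\dt{A}A\big)\ \sqcup\ A^{[1]}.$$
\end{lemma}

\begin{proof}
Set $B:=A\otimes K$ and $X:=A\otimes[K,1]$. By proposition \ref{prop:gray}(2), $X$ is the pushout of $A\sqcup A\leftarrow B\sqcup B\to B\otimes[1]$. The resulting morphism $B\to X^{[1]}$ and composition in $\Sq(X)$ define a morphism from the displayed object to $\Cech_1(A\sqcup A\to X)$. Both claims can now be checked pointwise, so we work in $\ocat$.

Let $\Delta^1$ be the simplicial $1$-simplex. Let $D$ be the pushout, in Segal objects, of
$$\Sq(A)\sqcup\Sq(A)\leftarrow B\times\partial\Delta^1\to B\times\Delta^1.$$
We first compute this pushout in Segal spaces, after applying $\Map(\theta,\uvar)$ for a globular sum $\theta$. It then freely adjoins a space of arrows from one Segal space to another. The result is the collage of the free bimodule on this space: the objects are unchanged, and a new arrow is a generator composed with an old arrow on each side. The presheaves on globular sums so obtained are coproducts of limits of $\omega$-categories, hence are $\omega$-categories. They thus compute $D$. We find that $D_0=A\sqcup A$ and that $D_1$ is the object of the statement.

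By construction $D$ is accompanied. Realization is a left adjoint, and it sends $\Sq(A)$ to $A$ and $B\times\Delta^1$ to $B\otimes[1]$. Hence $|D|\simeq X$, and we conclude by theorem \ref{theo:effectivity}.
\end{proof}

\subsection{The bar resolution}

\begin{definition}
Let $X$ be an $\omega$-category. An \emph{$X$-module} is a morphism $M\to\Sq(X)$ of simplicial $\omega$-categories such that the last vertex induces equivalences $M_p\simeq X^{[p]}\times_XM_0$. Its \emph{fibers} are those of $M_0\to X$ over the objects of $X$.
\end{definition}

\begin{lemma}
\label{lemma:modules}
A levelwise colimit of $X$-modules is an $X$-module, and its fibers are the colimits of the fibers. A morphism of $X$-modules which is an equivalence on fibers is an equivalence.
\end{lemma}

\begin{proof}
For $p>0$, the object $X^{[p]}\times_XM_0\simeq X^{[p-1]}\dt{X}M_0$ commutes with colimits in $M_0$ by theorem \ref{theo:exponentiable}. So modules are closed under colimits. The degeneracy and the first vertex exhibit $M_0$ as a natural retract of $M_1\simeq X\dt{X}M_0$ over $X$. The fiber at $x$ is therefore a natural retract of $\{x\}\dt{X}M_0$, and so commutes with colimits.

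For the last assertion, consider the cone $M^\triangleright:=\Sq(X)\sqcup_M(M\star\Delta^0)$. It is given in degree $p$ by
$$X^{[p]}\sqcup M_{p-1}\sqcup\dots\sqcup M_0\sqcup[0].$$
The module condition says that $M^\triangleright$ is a Segal object. It contains $\Sq(X\sqcup[0])$, so it is accompanied. By theorem \ref{theo:effectivity}, it is the \v{C}ech nerve of a surjection $X\sqcup[0]\to|M^\triangleright|$. The hom-objects from the objects of $X$ to the new object are the fibers of $M$. If $M\to M'$ is an equivalence on fibers, then $|M^\triangleright|\to|M'^\triangleright|$ is surjective and fully faithful. Hence $M^\triangleright\simeq M'^\triangleright$, and $M\simeq M'$.
\end{proof}

\begin{prop}
\label{prop:bar}
Let $U\to X\to Z\leftarrow Y$ be a diagram in $\Ps$, with $U\to X$ surjective. Then $X\dt{Z}Y$ is, naturally in the diagram, the colimit of a simplicial object $B$ such that
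$$B_m\simeq G_m\times_U(U\dt{Z}Y),\qquad G_m:=X\dt{X}U\dt{X}\cdots\dt{X}U\quad(m+1\text{ copies of }U).$$
The symmetric statement holds for a surjection $U\to Y$.
\end{prop}

\begin{proof}
For $p,m\geq-1$, set
$$M_{p,m}:=U^{m+1}\times_{X^{m+1}}X^{[p]\star[m]}\times_{Z^{[p]\star[m]}}Z^{[p]\star[m]\star[0]}\times_ZY.$$
This object classifies chains $x_0\to\dots\to x_p\to u_0\to\dots\to u_m\to y$, where the last arrow is in $Z$ and the others are in $X$. Then $B:=M_{0,\bullet}$ is a simplicial object with the stated terms, augmented over $M_{0,-1}=X\dt{Z}Y$.

We check pointwise that this is a colimit diagram, so we work in $\ocat$. Each $(M_{p,m})_{p\geq0}$ is an $X$-module. By lemma \ref{lemma:modules}, it suffices to consider the fiber over an object of $X$, which we may take to be the image of an object $u$ of $U$. This is also the fiber over $u$, along the first vertex, of the d\'ecalage $[m]\mapsto M_{-1,1+m}$. The extra degeneracies of the d\'ecalage preserve the first vertex. The fiber is thus a split augmented simplicial object, hence a colimit diagram.

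For the symmetric statement, one reverses the order of the vertices here and in lemma \ref{lemma:modules}.
\end{proof}

\section{Giraud's theorem for oriented toposes}
\label{section:giraud}

Throughout this section, $1\leq n\leq\omega$.

\subsection{The axioms}

\begin{definition}
An \emph{oriented $(n+1)$-topos} is a presentable oriented category which is equivalent to a localization of some $\Ps_n(C)$ whose reflector preserves all directed pullbacks.
\end{definition}

\begin{example}
The $n$-categories internal to a topos $\mathcal X$ form an oriented $(n+1)$-topos. Indeed, present $\mathcal X$ as a left exact localization of presheaves on a category $C$. The reflector on $\Ps_n(C)$ is then obtained by localizing $\Map(K,X(\uvar))$ for every compact $K$. It preserves finite limits, and it preserves $(\uvar)^{[1]}$ because $K\otimes[1]$ is again compact.
\end{example}

\begin{definition}
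The \emph{Giraud axioms} for a presentable oriented $(n+1)$-category $\E$ are the following.
\begin{enumerate}
\item[(G1)] \emph{Colimits and quotients are universal.} For every object $Z$:
\begin{enumerate}
\item[(a)] the functor $\uvar\dt{Z}\uvar:\E_{/Z}\times\E_{/Z}\to\E$ preserves colimits in each variable;
\item[(b)] the morphism \eqref{eq:comparison} is an equivalence whenever $D$ and $D'$ are accompanied.
\end{enumerate}
\item[(G2)] \emph{Coproducts are disjoint.} If $X=\coprod_iX_i$, then $X_i^{[1]}\to X_i\dt{X}X_i$ is an equivalence, and $X_i\dt{X}X_j$ is initial for $i\neq j$.
\item[(G3)] \emph{Every $n$-congruence is effective.}
\end{enumerate}
\end{definition}

\begin{remark}
Call $U\to X$ a \emph{quotient map} if $X$ is the realization of its \v{C}ech nerve. If $n=\omega$ and (G3) holds, then by \eqref{eq:cech of pullback}, axiom (G1b) says that $U\dt{Z}U'\to X\dt{Z}Y$ is a quotient map whenever $U\to X$ and $U'\to Y$ are.
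\end{remark}

\begin{prop}
\label{prop:necessity}
Oriented $(n+1)$-toposes satisfy the Giraud axioms.
\end{prop}

\begin{proof}
In $\Ps(C)$, axiom (G2) is clear and (G1a) is theorem \ref{theo:exponentiable}. If $U\to X$ and $U'\to Y$ are surjective, so is $U\dt{Z}U'\to X\dt{Z}Y$, as it is a pullback of their product. Thus (G1b) holds in $\Ps(C)$, by \eqref{eq:cech of pullback} and theorem \ref{theo:effectivity}.

Let $\E\subset\Ps_n(C)$ be an oriented $(n+1)$-topos, and let $L:\Ps(C)\to\E$ be the composite reflector. By lemma \ref{lemma:truncation}, $L$ preserves every directed pullback whose base lies in $\Ps_n(C)$. Colimits and realizations in $\E$ are obtained by applying $L$ to those of $\Ps(C)$, and $\Ps_n(C)$ is closed under coproducts. So (G1) and (G2) pass to $\E$.

Finally, let $D$ be an $n$-congruence of $\E$. In $\Ps(C)$, it is the \v{C}ech nerve of a surjection $D_0\to X$, and $X$ lies in $\Ps_n(C)$ by remark \ref{rem:horizontal cells}. Then $D_1\simeq L(D_0\dt{X}D_0)\simeq D_0\dt{LX}D_0$. As $LX$ is the realization of $D$ in $\E$, this proves (G3).
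\end{proof}

\subsection{Directed pullbacks over elementary objects}

Until the end of the proof of theorem \ref{theo:giraud}, we fix a presentable oriented $(n+1)$-category $\E$ satisfying the Giraud axioms. We view it as a localization of $\Ps:=\Ps(C)$ as in proposition \ref{prop:presentation}, with reflector $L$. Colimits, tensors and realizations are taken in $\Ps$. Note that $\Ps$ consists of presheaves of $\omega$-categories even when $n$ is finite.

\begin{definition}
An object of $\Ps$ is \emph{elementary} if it is a coproduct of objects of $\E$.
\end{definition}

Every presheaf receives a surjection from an elementary object, namely from a coproduct of representables.

\begin{lemma}
\label{lemma:elementary}
If $X$, $Y$ and $Z$ are elementary, then $X\dt{Z}Y$ is elementary and is preserved by $L$.
\end{lemma}

\begin{proof}
By theorem \ref{theo:exponentiable} and (G1a), we may suppose that $X$ and $Y$ lie in $\E$. Write $Z=\coprod_iZ_i$ with $Z_i$ in $\E$. The value of $X$ on the initial object of $C$ is $[0]$, and every $X(c)$ restricts to it. Hence $X\to Z$ factors through a single $Z_i$. Likewise, $Y\to Z$ factors through some $Z_j$.

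If $i=j$, then $X\dt{Z}Y\simeq X\dt{Z_i}Y$. This object lies in $\E$, and is equivalent to $X\dt{LZ}Y$ by (G2). If $i\neq j$, then $X\dt{Z}Y$ is empty, and by (G2) the object $T:=X\dt{LZ}Y$ maps to the initial object $0$ of $\E$. So $T$ is a retract of $T\times0\simeq T\dt{1}0$. The latter is initial by (G1a), hence so is $T$.
\end{proof}

\begin{definition}
A class $\G$ of objects of $\Ps$ is \emph{admissible} if it contains the elementary objects, is closed under retracts, and has the following property: for $X,Y$ in $\G$ and $Z$ elementary, every directed pullback $X\dt{Z}Y$ lies in $\G$ and is preserved by $L$.
\end{definition}

\begin{lemma}
\label{lemma:LD accompanied}
Let $\G$ be admissible and let $D=\Cech(U\to X)$, with $U$ elementary and $D_1$ in $\G$. Then $LD$ is an accompanied Segal object.
\end{lemma}

\begin{proof}
We have $D_{m+1}\simeq(U\dt{X}U)\times_UD_m$. By lemma \ref{lemma:first retraction} and induction on $m$, every $D_m$ lies in $\G$ and $L$ preserves this pullback. So $LD$ is a Segal object. The same argument applies to $\Sq(U)$. The morphism $L\Sq(U)\to\Sq(LU)$ is an equivalence in degrees $0$ and $1$, hence in all degrees. Applying $L$ to $\Sq(U)\to D$ then shows that $LD$ is accompanied.
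\end{proof}

\begin{construction}
\label{cons:plus}
In the situation of lemma \ref{lemma:LD accompanied}, suppose that $U\to X$ is surjective. We set $X^+:=|LD|$. By theorem \ref{theo:effectivity}, $LU\to X^+$ is a surjection with \v{C}ech nerve $LD$. Since $L$ preserves realizations, the morphism $X\simeq|D|\to X^+$ is an $L$-equivalence.
\end{construction}

\begin{prop}
\label{prop:elementary base}
The functor $L$ preserves $X\dt{Z}Y$ whenever $Z$ is elementary. In other words, the class of all presheaves is admissible.
\end{prop}

\begin{proof}
Let $\G_0$ be the class of retracts of elementary objects. Let $\G_{k+1}$ be the class of retracts of the objects $X$ which receive a surjection from an elementary $U$ with $U\dt{X}U$ in $\G_k$. These classes form an increasing sequence, and each of them is closed under coproducts.

We first show by induction that $\G_k$ is admissible. A retract of an object $X'$ which maps to $Z$ is also a retract of $X'$ over $Z$, so retracts can be ignored. The case $k=0$ is then lemma \ref{lemma:elementary}.

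Suppose that $\G_k$ is admissible. Let $U\to X\to Z\leftarrow Y\leftarrow U'$ be a diagram where $U$, $U'$ and $Z$ are elementary. Assume that the outer morphisms are surjective, and that their \v{C}ech nerves $D$ and $D'$ have $D_1$ and $D'_1$ in $\G_k$. We use the notation of construction \ref{cons:N}. The object $W$ is elementary, and $W\to F$ is surjective. Let $D''$ be its \v{C}ech nerve. The objects $N=D_1\dt{Z}U'$ and $N'=U\dt{Z}D'_1$ lie in $\G_k$, and hence so does $N'\dt{W}N$. By lemma \ref{lemma:second retraction}, $D''_1$ lies in $\G_k$. Thus $F$ lies in $\G_{k+1}$, and $LD''$ is a Segal object by lemma \ref{lemma:LD accompanied}.

Construction \ref{cons:plus} maps our diagram to the diagram
$$LU\to X^+\to LZ\leftarrow Y^+\leftarrow LU'.$$
As $\G_k$ is admissible, the objects $W$, $N$ and $N'$ attached to this second diagram are $LW$, $LN$ and $LN'$. By \eqref{eq:cech of pullback}, we obtain a morphism
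$$D''\to LD\dt{LZ}LD',$$
whose target is a Segal object of $\E$. In degree $0$, it is the $L$-equivalence $W\to LW$. In degree $1$, by the naturality in lemma \ref{lemma:second retraction}, it is a retract of $N'\dt{W}N\to LN'\dt{LW}LN$. The latter is an $L$-equivalence because $\G_k$ is admissible. Therefore $LD''\simeq LD\dt{LZ}LD'$. The realizations in $\E$ of $LD''$, $LD$ and $LD'$ are $LF$, $LX$ and $LY$. So (G1b) gives $LF\simeq LX\dt{LZ}LY$, and $\G_{k+1}$ is admissible.

Next, $c\otimes\Db_k$ lies in $\G_k$ for every $c$ in $C$. This is clear for $k=0$. If it holds for $k$, then $c\dt{c}(c\otimes\Db_k)\dt{c}c$ lies in $\G_k$ by admissibility, and lemma \ref{lemma:cylinder} gives the case $k+1$.

The statement thus holds when $X$ and $Y$ are among the generators $c\otimes\Db_k$. Both $L(X\dt{Z}Y)$ and $LX\dt{LZ}LY$ preserve colimits in $X$ and in $Y$, by theorem \ref{theo:exponentiable} and (G1a). So the statement holds in general.
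\end{proof}

In particular, construction \ref{cons:plus} applies to every surjection with elementary source.

\subsection{Preservation of congruences}

We now show that $L$ sends the \v{C}ech nerves of interest to $n$-congruences. There is nothing to prove when $n=\omega$. For finite $n$, the point is to show that $L$ creates no new cells of dimension at most $n$, in the following weak sense.

\begin{definition}
A morphism $f:A\to B$ of $\Ps$ is \emph{dense} if, for every fully faithful morphism $T'\to T$ between objects of $\E$, a morphism $B\to T$ factors through $T'$ as soon as its composite with $f$ does. It is \emph{$k$-dense} if $f^{\Db_k}$ is dense.
\end{definition}

\begin{remark}
Recall that fully faithful morphisms are monomorphisms. It follows that dense morphisms are closed under transfinite composition and retracts, and that $g$ is dense whenever some composite $gf$ is. Surjections and $L$-equivalences are dense. A dense and fully faithful morphism between objects of $\E$ is an equivalence. Finally, as $\Db_k$ is compact, the morphism $\colim_\alpha X_\alpha^{\Db_k}\to(\colim_\alpha X_\alpha)^{\Db_k}$ is surjective for every filtered diagram. So $k$-dense morphisms are closed under transfinite composition.
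\end{remark}

\begin{lemma}
\label{lemma:dense}
Suppose that $n<\omega$. For every $X$ in $\Ps$ and every $k\leq n$, the unit $X\to LX$ is $k$-dense.
\end{lemma}

\begin{proof}
We argue by induction on $k$, for all $X$ at once. The case $k=0$ is clear, so let $k>0$. We consider three kinds of $L$-equivalences.

\emph{(a) The morphisms $X\to X^+$ are $k$-dense.} By remark \ref{rem:horizontal cells}, $D^{(k)}\to(LD)^{(k)}$ is a retract of $D_1^{\Db_{k-1}}\to(LD_1)^{\Db_{k-1}}$, which is dense by induction. The morphism $(LD)^{(k)}\to(X^+)^{\Db_k}$ is a pullback of $LU\times LU\to X^+\times X^+$, so it is surjective. The composite $D^{(k)}\to(X^+)^{\Db_k}$ is thus dense, and it factors through $X^{\Db_k}$.

\emph{(b) The morphisms $X\to\tau_nX$ are $k$-dense.} They are pointwise surjective on $k$-cells, because $k\leq n$.

\emph{(c) A fully faithful unit $Q\to LQ$ is $k$-dense.} We have $Q^{[1]}\simeq Q\dt{LQ}Q$. So $Q^{[1]}\to(LQ)^{[1]}$ is fully faithful, and it is an $L$-equivalence by proposition \ref{prop:elementary base}. It is therefore again a fully faithful unit. Iterating, and using that $\Db_k$ is a retract of $[1]^{\otimes k}$, we see that $Q^{\Db_k}\to(LQ)^{\Db_k}$ is an $L$-equivalence.

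Now choose a surjection $U\to X$ with $U$ elementary, and set $V:=LU$. We define a transfinite sequence of surjections $V\to X_\alpha$ by
$$X_0:=X^+,\qquad X_{\alpha+1}:=(\tau_nX_\alpha)^+,$$
taking colimits at limit ordinals. In the second formula, construction \ref{cons:plus} is applied to $V\to\tau_nX_\alpha$. Let $\kappa$ be a regular cardinal such that $\E$ is closed under $\kappa$-filtered colimits in $\Ps$ and $(\uvar)^{[1]}$ preserves them. Set $Q:=X_\kappa$. By (a) and (b), $X\to Q$ is a $k$-dense $L$-equivalence.

The presheaf $Q$ is the colimit of the $\tau_nX_\alpha$, so it lies in $\Ps_n(C)$. The object $V\dt{Q}V$ is the colimit of the objects $V\dt{X_{\alpha+1}}V$ of $\E$, so it lies in $\E$. Hence $\Cech(V\to Q)$ is an $n$-congruence of $\E$, whose realization in $\E$ is $LQ$. By (G3), we have $V\dt{Q}V\simeq V\dt{LQ}V$. As $V\to Q$ is surjective, $Q\to LQ$ is fully faithful. It is $k$-dense by (c), and so is the composite $X\to LQ\simeq LX$.
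\end{proof}

\begin{prop}
\label{prop:congruence}
Let $U\to Z$ be a surjection, with $U$ elementary and $Z$ in $\Ps_n(C)$. Then $L\Cech(U\to Z)$ is an $n$-congruence, and $L$ preserves $U\dt{Z}U$.
\end{prop}

\begin{proof}
Let $D$ be the \v{C}ech nerve. By lemma \ref{lemma:LD accompanied} and proposition \ref{prop:elementary base}, $LD$ is accompanied. Suppose that $n<\omega$. As $\E$ is an oriented $(n+1)$-category, $(LD)^{(k)}\to(LD)^{(k+1)}$ is an equivalence for $k>n$. It remains to treat $\sigma:(LD)^{(n)}\to(LD)^{(n+1)}$.

By lemma \ref{lemma:units ff}, $\sigma$ is a limit of fully faithful morphisms, so it is fully faithful. The morphism $D^{(n+1)}\to(LD)^{(n+1)}$ is a retract of $D_1^{\Db_n}\to(LD_1)^{\Db_n}$, so it is dense by lemma \ref{lemma:dense}. It factors through $\sigma$, because $D^{(n)}\simeq D^{(n+1)}$. Thus $\sigma$ is a dense and fully faithful morphism of $\E$, hence an equivalence.

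So $LD$ is an $n$-congruence for every $n\leq\omega$. Its realization in $\E$ is $LZ$, and (G3) gives $LD_1\simeq LU\dt{LZ}LU$.
\end{proof}

\subsection{The Giraud theorem}

\begin{theorem}
\label{theo:giraud}
Let $1\leq n\leq\omega$. A presentable oriented $(n+1)$-category is an oriented $(n+1)$-topos if and only if it satisfies the axioms {\upshape(G1)}, {\upshape(G2)} and {\upshape(G3)}.
\end{theorem}

\begin{proof}
One direction is proposition \ref{prop:necessity}. For the converse, we keep the notation above. We must show that $L$ preserves $X\dt{Z}Y$ for every $Z$ in $\Ps_n(C)$. Since $LZ$ is elementary, proposition \ref{prop:elementary base} shows that this holds if and only if
$$\phi_{X,Y}:X\dt{Z}Y\to X\dt{LZ}Y$$
is an $L$-equivalence.

Suppose first that $X$ and $Y$ are elementary. Choose a surjection $U\to Z$, where $U$ is elementary and has $X$ and $Y$ as summands. We have
$$U\dt{Z}Y\simeq(U\dt{Z}U)\times_UY\qquad\text{and}\qquad X\dt{Z}Y\simeq X\times_U(U\dt{Z}Y).$$
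By lemma \ref{lemma:first retraction} and proposition \ref{prop:elementary base}, $L$ preserves these two pullbacks. It preserves $U\dt{Z}U$ by proposition \ref{prop:congruence}. Hence it preserves $X\dt{Z}Y$.

Suppose next that $Y$ is elementary and $X$ is arbitrary. Choose a surjection $U\to X$ with $U$ elementary. By proposition \ref{prop:bar}, $\phi_{X,Y}$ is a colimit of the morphisms
$$G_m\times_U(U\dt{Z}Y)\to G_m\times_U(U\dt{LZ}Y).$$
Each $G_m$ has the form $A\dt{X}U$. So $L$ preserves both pullbacks, again by lemma \ref{lemma:first retraction} and proposition \ref{prop:elementary base}. Since $\phi_{U,Y}$ is an $L$-equivalence, so are these morphisms, and so is $\phi_{X,Y}$.

Finally, let $X$ and $Y$ be arbitrary, and choose a surjection $U\to Y$ with $U$ elementary. We know that $\phi_{X,U}$ is an $L$-equivalence. The symmetric argument then shows that $\phi_{X,Y}$ is one.
\end{proof}

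\begin{cor}
For a presentable $2$-category $\E$, the following are equivalent.
\begin{enumerate}
\item It satisfies the Giraud axioms with $n=1$.
\item It is a $2$-topos in the sense of \cite{AM}, that is, it satisfies fibrational descent.
\item Its fibrations are exponentiable, and for all large enough regular $\kappa$, its relatively $\kappa$-compact fibrations of either variance have a classifier.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[theorem 1]{AM}, conditions (2) and (3) hold exactly when $\E$ is an accessible localization of a $2$-category of presheaves of categories whose reflector preserves directed pullbacks. By proposition \ref{prop:gray}(1), this says that $\E$ is an oriented $2$-topos.
\end{proof}

As in dimension one, the theorem produces toposes for which no site is given.

\begin{cor}
Let $\E$ be a presentable oriented category, and let $F_i:\E\to\E_i$ be a jointly conservative family of functors to oriented $(n+1)$-toposes. Suppose that the $F_i$ preserve colimits, tensors, finite limits and $(\uvar)^{[1]}$. Then $\E$ is an oriented $(n+1)$-topos. In particular, a small limit of oriented $(n+1)$-toposes along functors with these preservation properties is an oriented $(n+1)$-topos.
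\end{cor}

\begin{proof}
By remark \ref{rem:retract of globes}, the $F_i$ preserve cotensors with globes. So $\E$ is an oriented $(n+1)$-category. Moreover, the $F_i$ preserve \v{C}ech nerves, realizations, accompanied objects and $n$-congruences. Each Giraud axiom asks for a canonical morphism to be an equivalence, and this can be checked after applying the $F_i$. For the last assertion, use the projections of the limit.
\end{proof}

\section{Hypersheaves on $(n+1)$-sites}
\label{section:cartesian}

In this section, $1\leq n<\omega$, and all enrichments are cartesian. A \emph{presentable $(n+1)$-category} is a presentable category with an action of $(\ncat,\times)$ preserving colimits in each variable. We write $\{K,X\}$ for the cotensor, and we set $\{K,X\}:=\{\tau_nK,X\}$ when $K$ is an $\omega$-category. For $i:A\to B$ and $f:X\to Y$, we write
$$\{i,f\}:\{B,X\}\to\{A,X\}\times_{\{A,Y\}}\{B,Y\}.$$
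The same notation is used for the cartesian closed structure of $\ocat$. Given a small $(n+1)$-category $C$, we now set $\Ps:=\Fun(C^{op},\ncat)$. The facts on presheaves of section \ref{subsection:oriented}, and proposition \ref{prop:presentation} with its proof, hold for this enrichment.

\subsection{Cartesian congruences}

We recall the following from \cite[sections 1.2 and 3.4]{Lou25}. A functor is \emph{$0$-fully faithful} if it is an equivalence, and \emph{$(m+1)$-fully faithful} if it is $m$-fully faithful on hom-objects. The $m$-fully faithful functors are those right orthogonal to $i_k$ for all $k\geq m$. A functor is \emph{$m$-surjective} if it is left orthogonal to the $(m+1)$-fully faithful ones. It then has the right lifting property against $i_k$ for $k\leq m$.

\begin{lemma}
\label{lemma:connectivity}
Let $f:X\to Y$ be an $m$-fully faithful functor between $\omega$-categories.
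\begin{enumerate}
\item If $m>0$, the diagonal of $f$ is $(m-1)$-fully faithful.
\item For every $K$, the functor $\{K,f\}$ is $m$-fully faithful.
\item If $m>0$ and $i$ is a surjection, then $\{i,f\}$ is $(m-1)$-fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds for $m=1$ because $f$ is a monomorphism, and follows in general by passing to hom-objects.

By \cite[proposition 2.2.1.29]{Lou24}, $[J,1]\times[K,1]$ is the pushout of
\begin{equation}
\label{eq:product}
[J,1]\vee[K,1]\leftarrow[J\times K,1]\to[K,1]\vee[J,1].
\end{equation}
So if $u,v:[K,1]\to X$ have endpoints $(a,b)$ and $(a',b')$, the hom-object from $u$ to $v$ in $\{[K,1],X\}$ is
$$\hom_X(a,a')\times_{\{K,\hom_X(a,b')\}}\hom_X(b,b').$$
Since $m$-fully faithful functors are closed under limits, it suffices to prove (2) for suspensions. There it follows from this formula, by induction on $m$.

For $m=1$, assertion (3) follows from (2) by orthogonality. Let $m>1$. The class of $i$ satisfying (3) is closed under colimits and composition, so we may take $i$ to be $\partial[1]\to[K,1]$. On hom-objects, $\{i,f\}$ is then a pullback of the diagonal of $\{K,\hom_X(a,b')\}\to\{K,\hom_Y(fa,fb')\}$. This diagonal is $(m-2)$-fully faithful by (1) and (2).
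\end{proof}

\begin{remark}
\label{rem:connectivity}
By (2), $f$ is $m$-fully faithful if and only if $\{i_k,f\}$ is an equivalence for all $k\geq m$. We take this as the definition in any presentable $(n+1)$-category. In $\Ps$, it is a pointwise condition.

Dually, $m$-surjections are stable under $K\times\uvar$, and their codiagonals are $(m+1)$-surjective. For $k\geq n$, the functor $\tau_ni_{k+1}$ is the codiagonal of $\tau_ni_k$. Hence $\tau_ni_k$ is $(k-1)$-surjective for every $k>0$.
\end{remark}

\begin{definition}
\label{defi:cartesian congruence}
Let $\Sf$ be the full sub $(n+1)$-category of $\Fun([1],\ncat)$ spanned by the surjections between compact $n$-categories. Compact $n$-categories are closed under products, by \eqref{eq:product}. So $\Sf$ is closed under finite colimits and under $K\times\uvar$ for compact $K$.

A \emph{cartesian congruence} in a presentable $(n+1)$-category $\E$ is an enriched functor $\Sf^{op}\to\E$ preserving finite limits and cotensors with compact $n$-categories. The \emph{kernel} of $U\to X$ is the cartesian congruence
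$$(A\to B)\ \mapsto\ \{A,U\}\times_{\{A,X\}}\{B,X\}.$$
The kernel functor has a left adjoint, the \emph{quotient}, which sends $R$ to the colimit of $R$ weighted by the inclusion $\Sf\to\Fun([1],\ncat)$. A cartesian congruence is \emph{effective} if it is the kernel of its quotient.
\end{definition}

\begin{lemma}
\label{lemma:cartesian effectivity}
In $\ncat$, and therefore in $\Ps$, quotient and kernel are inverse equivalences between cartesian congruences and surjections.
\end{lemma}

\begin{proof}
Surjections are closed under colimits in $\Fun([1],\ncat)$, and the objects of $\Sf$ are compact. They detect equivalences between surjections $U\to X$: the identities of the globes detect $U$, and the maps $\partial[1]\to\Db_k$ detect the hom-objects of $X$. So every surjection is a filtered colimit of objects of $\Sf$.

Let $R$ be a cartesian congruence in $\ncat$. The presheaf of objects of $R$ is left exact, so it is a filtered colimit of representables. This gives a morphism to $R$ from a filtered colimit of enriched representables, which is an equivalence on objects. Both sides preserve cotensors with globes, so it is an equivalence.

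Kernel and quotient preserve filtered colimits, and they exchange an object of $\Sf$ with the presheaf that it represents. This proves the claim in $\ncat$. In $\Ps$, both functors are computed pointwise.
\end{proof}

\subsection{Hypersheaves}

\begin{definition}
An \emph{$(n+1)$-site} is a small $(n+1)$-category $C$ with a Grothendieck topology on its underlying category. A morphism $f:X\to Y$ of $\Ps$ is a \emph{local surjection} if every object of every $Y(c)$ comes from $X$ after restriction to the members of a covering sieve. It is a \emph{local equivalence} if $\{i_k,f\}$ is a local surjection for all $k\geq0$. A \emph{hypersheaf} is an object of $\Ps$ which is local for all local equivalences.
\end{definition}

\begin{prop}
\label{prop:sheafification}
Hypersheaves form a localization of $\Ps$. The reflector $a$ inverts exactly the local equivalences. It preserves finite limits and cotensors with compact $n$-categories.
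\end{prop}

\begin{proof}
Let $\mathcal K$ be the class of finite composites of pushouts of the $\tau_ni_k$. We claim that $\mathcal K$ is closed under codiagonals. The codiagonal of a composite or of a pushout is a composite of pushouts of codiagonals, so it suffices to treat the $\tau_ni_k$. For $k\geq n$, the codiagonal is $\tau_ni_{k+1}$. For $k<n$, it is the $k$-fold suspension of $\partial[1]\to[0]$. Now $[0]$ is equivalent to the free arrow with a left and a right inverse. The codiagonal of $i_k$ is thus a composite of three pushouts of $i_{k+1}$ and two pushouts of the codiagonal of $i_{k+1}$. The claim follows by descending induction on $k$.

Let $\mathcal X$ be the topos of hypersheaves of homotopy types on the underlying site of $C$. For $X$ in $\Ps$ and a compact $n$-category $K$, let $\Phi(X)(K)$ be the image in $\mathcal X$ of the presheaf $\Map(K,X(\uvar))$. This defines a functor $\Phi$ from $\Ps$ to the presentable category of $\mathcal X$-valued left exact presheaves on compact $n$-categories. It preserves colimits and finite limits.

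If $\Phi(f)$ is an equivalence, then every $\{i_k,f\}$ is a local surjection. Conversely, let $f$ be a local equivalence. Then $\{j,f\}$ is a local surjection for every $j$ in $\mathcal K$. Taking for $j$ the iterated codiagonals of $\emptyset\to\Db_k$, we see that all the iterated diagonals of $\Phi(f)(\Db_k)$ are effective epimorphisms. As $\mathcal X$ is hypercomplete, $\Phi(f)$ is an equivalence.

The local equivalences are therefore the $\Phi$-equivalences. By \cite[propositions 5.5.4.15 and 5.5.4.16]{HTT}, they are the morphisms inverted by an accessible reflector $a$. They are stable under $K\times\uvar$, so hypersheaves are closed under cotensors. They are also stable under finite limits and under cotensors with compact $n$-categories, so $a$ preserves these operations.
\end{proof}

\subsection{Characterization of hypersheaves}

\begin{definition}
Let $\E$ be a presentable $(n+1)$-category. A \emph{cover} is a morphism which is left orthogonal to the fully faithful morphisms. We consider the following axioms.
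\begin{enumerate}
\item[(H1)] Coproducts are stable under pullback and disjoint. The latter means that for $X=\coprod_iX_i$, each $X_i\to X$ is fully faithful, and $X_i\times_X\{[1],X\}\times_XX_j$ is initial for $i\neq j$.
\item[(H2)] Covers are stable under pullback.
\item[(H3)] Cartesian congruences are effective.
\item[(H4)] If $\{i_k,f\}$ is a cover for all $k\geq0$, then $f$ is an equivalence.
\end{enumerate}
\end{definition}

\begin{construction}
\label{cons:site}
Suppose that $\E$ satisfies (H1), (H2) and (H3). We view it as a localization of $\Ps$ as in proposition \ref{prop:presentation}, with reflector $L$. Call a family $\{X_i\to X\}$ of $\E$ \emph{covering} if the morphism out of its coproduct is a cover. Equivalently, the family factors through no proper fully faithful subobject of $X$.

Covering families are stable under composition, and by (H1) and (H2) under pullback. The morphisms from the objects of $C$ to any $X$ form a covering family, since $X$ is a colimit of objects of $C$. It follows that the sieves of $C$ which are covering families form a Grothendieck topology. It also follows that a morphism of $\E$ is a cover if and only if it is a local surjection.
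\end{construction}

\begin{lemma}
\label{lemma:representable}
In the setting of construction \ref{cons:site}, let $p:X\to Y$ be a morphism of $\Ps$ with $Y$ in $\E$. Suppose that $p$ is $m$-fully faithful for some $m$, and right orthogonal to local equivalences. Then $X$ lies in $\E$.
\end{lemma}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being trivial. Choose a surjection $U'\to X$, where $U'=\coprod_jc_j$ is a coproduct in $\Ps$ of representables, and set $U:=LU'$.

The morphism $U'\to U$ is a local equivalence. Indeed, it is a local surjection because the $c_j$ cover $U$. For $k>0$, consider a map $\partial\Db_k\to U'(c)$ with a filler in $U(c)$. If the two endpoints lie in the same summand, the filler lifts, because $c_j\to U$ is fully faithful. Otherwise, (H1) shows that $c$ is initial, and $c$ is then covered by the empty sieve.

By orthogonality against $p$, the morphism $U'\to X$ extends to a surjection $U\to X$. Let $R$ and $R'$ be the kernels of $U\to X$ and of $U\to Y$. For $i$ in $\Sf$, the object $R'(i)$ lies in $\E$, and $R(i)\to R'(i)$ is a pullback of $\{i,p\}$. This morphism is $(m-1)$-fully faithful by lemma \ref{lemma:connectivity}. It is right orthogonal to local equivalences, because these are stable under $K\times\uvar$. By induction, $R(i)$ lies in $\E$.

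Thus $R$ is a cartesian congruence of $\E$. By lemma \ref{lemma:cartesian effectivity}, its quotient in $\E$ is $U\to LX$. By (H3), the morphisms $U\to X$ and $U\to LX$ have the same kernel, so $X\to LX$ is fully faithful. The morphism $U\to LX$ is the image under $L$ of a surjection, so it is a cover. Hence $X\to LX$ is a fully faithful local surjection, and therefore a local equivalence. Orthogonality against $p$ now exhibits $X$ as a retract of $LX$, so $X$ lies in $\E$.
\end{proof}

\begin{theorem}
\label{theo:street}
Let $1\leq n<\omega$. A presentable $(n+1)$-category is equivalent to the $(n+1)$-category of hypersheaves on an $(n+1)$-site if and only if it satisfies the axioms {\upshape(H1)} to {\upshape(H4)}.
\end{theorem}

\begin{proof}
Axioms (H1) and (H3) hold in $\Ps$, the latter by lemma \ref{lemma:cartesian effectivity}. They pass to hypersheaves by proposition \ref{prop:sheafification}. A fully faithful local surjection between hypersheaves is an equivalence, so local surjections between hypersheaves are covers. Conversely, let $X\to Y$ be a cover between hypersheaves, and let $Q\subset Y$ be its pointwise full image. The morphism $aQ\to Y$ is fully faithful, hence an equivalence, so $X\to Y$ is a local surjection. Covers are thus the local surjections, and (H2) and (H4) follow.

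Suppose now that $\E$ satisfies the four axioms, and consider the site of construction \ref{cons:site}. We claim that every unit $\eta:X\to LX$ is a local equivalence. Fix $m\geq0$. The factorization system of $\Ps$ generated by the maps $c\times\tau_ni_k$ for $k>m$ factors $\eta$ as $X\to X_m\to LX$. The second morphism is $(m+1)$-fully faithful. The first is pointwise $m$-surjective, by remark \ref{rem:connectivity}. Set
$$X':=aX_m\times_{aLX}LX.$$
By proposition \ref{prop:sheafification}, $X_m\to X'$ is a local equivalence, and the projection $p:X'\to LX$ is $(m+1)$-fully faithful. As a pullback of a morphism between hypersheaves, $p$ is right orthogonal to local equivalences. By lemma \ref{lemma:representable}, $X'$ lies in $\E$.

The composite $q:X\to X'$ thus factors as $s\eta$, and $ps\simeq\mathrm{id}$ by the universal property of $\eta$. So $\eta$ is a retract of $q$. Since $q$ is a pointwise $m$-surjection followed by a local equivalence, $\{i_k,q\}$ is a local surjection for $k\leq m$. The same is then true of $\{i_k,\eta\}$. As $m$ is arbitrary, the claim follows.

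By two out of three, a morphism $f$ of $\Ps$ is a local equivalence if and only if $Lf$ is one. By (H4), this happens if and only if $Lf$ is an equivalence. The reflectors $L$ and $a$ therefore invert the same morphisms, and $\E$ is the $(n+1)$-category of hypersheaves on $C$.
\end{proof}

\begin{thebibliography}{Cam23}

\bibitem[AM24]{AM} F.~Abell\'an and L.~Martini. \emph{$(\infty,2)$-Topoi and descent}. arXiv:2410.02014, 2024.

\bibitem[BG14]{BG} J.~Bourke and R.~Garner. \emph{Two-dimensional regularity and exactness}. J. Pure Appl. Algebra 218, 2014.

\bibitem[Cam23]{Campion} T.~Campion. \emph{The Gray tensor product of $(\infty,n)$-categories}. arXiv:2311.00205, 2023.

\bibitem[GL12]{GL} R.~Garner and S.~Lack. \emph{Lex colimits}. J. Pure Appl. Algebra 216, 2012.

\bibitem[Gei26]{Geiss} T.~Gei{\ss}. \emph{The oriented Freudenthal suspension theorem}. arXiv:2610.38949, 2026.

\bibitem[GH25]{GH25} D.~Gepner and H.~Heine. \emph{Oriented category theory}. arXiv:2510.10504, 2025.

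\bibitem[GH26]{GH26} D.~Gepner and H.~Heine. \emph{Colimits in oriented category theory}. arXiv:2608.02592, 2026.

\bibitem[Hei23]{Heine} H.~Heine. \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}. Adv. Math. 417, 2023.

\bibitem[Hin20]{Hinich} V.~Hinich. \emph{Yoneda lemma for enriched $\infty$-categories}. Adv. Math. 367, 2020.

\bibitem[Lou24]{Lou24} F.~Loubaton. \emph{Categorical theory of $(\infty,\omega)$-categories}. arXiv:2406.05425, 2024.

\bibitem[Lou25]{Lou25} F.~Loubaton. \emph{Effectivity of generalized double $\infty$-categories}. arXiv preprint, March 2025.

\bibitem[Lur09]{HTT} J.~Lurie. \emph{Higher topos theory}. Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[RZ25]{RZ} D.~Reutter and M.~Zetto. \emph{Enriched $\infty$-categories as marked module categories}. arXiv:2501.07697, 2025.

\bibitem[Rez10]{Rezk} C.~Rezk. \emph{Toposes and homotopy toposes}. Lecture notes, 2010.

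\bibitem[Str82]{Street} R.~Street. \emph{Two-dimensional sheaf theory}. J. Pure Appl. Algebra 23, 1982.

\bibitem[TV05]{TV} B.~To\"en and G.~Vezzosi. \emph{Homotopical algebraic geometry I: topos theory}. Adv. Math. 193, 2005.

\end{thebibliography}
\end{document}
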